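\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\VV}{\mathcal V}

\begin{document}
\title[Convergence of twisted zeta functions]{Range and rate of convergence of twisted characteristic $p$ zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact abscissa of uniform convergence of the twisted characteristic $p$ zeta functions of an arbitrary continuous character, and the exact order of growth of the twisted zeta functions of Angl\`es, Ngo Dac and Tavares Ribeiro.
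\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=\Fq[\theta]$, and let $A_{+,m}$ be the set of its monic elements of degree $m$. Let $(F,v)$ be a complete algebraically closed valued field containing $\Fq$. For $t_i,\theta_j\in F$ with $v(\theta_j)<0$, and for $z\in\mathbb Z_p^n$, form the series
$$\sum_{m\geq0}c_m(z)T^m,\qquad c_m(z)=\sum_{a\in A_{+,m}}a(t_1)\cdots a(t_s)\prod_{j=1}^n\Big(\frac{a(\theta_j)}{\theta_j^m}\Big)^{-z_j}.$$
It contains the zeta function of Goss \cite{GOS} and the $L$-series of Pellarin \cite{PEL}. Angl\`es, Ngo Dac and Tavares Ribeiro defined such series for every finite extension $E/K$ of global function fields, with a further twist by a ray class function. Their main result is that these series are entire (\cite{ANT}, Theorem 4.1, and Theorem 4.4 at finite places). Their proof bounds $v(c_m)$ from below by roughly $p^{m/(Cn)}$, with $C$ depending on the data. We make this theorem sharp in two respects.

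The first is the range of characters. The product over $j$ above comes from a very special character of the group of one-units (see \cite{PEL2} on the full character group). For an arbitrary continuous character $\kappa$ of this group, put
$$\nu(k)=\min_{u\equiv1\bmod\theta^{-k}}v(\kappa(u)-1),\qquad\alpha(\kappa)=\liminf_{k\to\infty}\frac{\nu(k)}{\log_qk}.$$
Theorem \ref{range} states that the twisted zeta functions of $\kappa$, suitably normalized, converge for $v(T)>-\alpha(\kappa)$ with an estimate uniform in the twist. It also states that, \emph{for every} $\kappa$, this estimate fails beyond $\alpha(\kappa)$. This holds over every global function field, and at several places at once. The characters of \cite{ANT} satisfy $\nu(k)\gg k$, whereas the exact condition for uniform entireness is $\nu(k)/\log k\to\infty$. In section \ref{examples} we show that $\alpha(\kappa)$ also gives the exact radius of almost every Hurwitz zeta function of $\kappa$. We also show there that the converse becomes false if uniformity is dropped.

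The second is the rate. Suppose that no $\theta_j$ is a $p^k$-th power ($k\in\mathbb Z$) of another $\theta_j$ or of a $t_i$. Then, on every non-empty open set $\Omega\subset\mathbb Z_p^n$,
$$0<\liminf_{m\to\infty}\ q^{-m/n}\inf_{z\in\Omega}v(c_m(z))<+\infty.$$
Moreover, when the $z_j$ are positive integers, the series has $n\log_qV+O(1)$ zeros with $v(T)\geq-V$. We prove the corresponding statements for all the twisted zeta functions of \cite{ANT}, section 4, with $n[E:K]_{sep}$ in place of $n$ (Theorem \ref{rate} and Corollary \ref{order}). There is no hypothesis on $q$, on the curve or on the ramification. The $t_i$ and $\theta_j$ may satisfy any other algebraic relations. We do not obtain the number of zeros at a general non-integral $z$.

Convergence under a logarithmic decay condition on a Frobenius matrix goes back to Dwork and Sperber \cite{DS} and, in characteristic $p$, to Taguchi and Wan \cite{TW} (see also B\"ockle \cite{BOC}). In the $p$-adic setting, Wan \cite{WAN} and Davis and Wan \cite{DW} gave examples showing that such conditions are needed, and Kramer-Miller \cite{KM} related them to ramification. The first half of Theorem \ref{range} is a result of this kind, made uniform in the twist and proved by elementary means. The converse for each character appears to be new.

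The zeros of the one variable Goss zeta function were located by Wan \cite{WAN2} and Sheats \cite{SHE} for $\Fq[\theta]$. Kramer-Miller and Upton \cite{KMU} studied them for ordinary curves through Anderson's trace formula \cite{AND}. With the same formula, Caruso and Gazda \cite{CG} obtained exponential lower bounds for $v(c_m)$ for $t$-motives. Our upper bound for $v(c_m)$ also starts from it. We deduce an approximate several variable analogue of the interpolation formula of Anderson and Thakur \cite{AT}. The main point is to show that its leading term is not too small, which we do by running Frobenius backwards.

\section{Notation and preliminaries}\label{notation}

Let $E$ be a global function field of characteristic $p$ and genus $g_E$, with full field of constants $\Fq$. Put $\delta=(p-1)[\Fq:\mathbb F_p]$. Let $F\supset\Fq$ be algebraically closed and complete for a non-trivial real valuation $v$. For a place $w$ of $E$, let $\mm_w$ be the maximal ideal of the completion $E_w$. We write $U_w^{(k)}=1+\mm_w^k$ and $U_w=U_w^{(1)}$.

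An \emph{embedding} is a ring homomorphism $\sigma:E\to F$. It is \emph{centered at} $w$ if $v\circ\sigma$ is a positive multiple of $\ord_w$; it then extends continuously to $E_w$. Two embeddings are \emph{equivalent} if one is a $p^k$-th power of the other.

Let $S$ be a finite non-empty set of places, and let $\kappa=\prod\kappa_w$ be a continuous homomorphism from $U_S=\prod_{w\in S}U_w$ to $F^\times$. Since $\kappa(u)^{p^k}\to1$, its values are one-units. We set
$$\nu_w(k)=\min_{u\in U_w^{(k)}}v(\kappa_w(u)-1)>0,\qquad
\alpha(\kappa)=\min_{w\in S}\ \liminf_{k\to\infty}\frac{\nu_w(k)}{\log_qk}\in[0,+\infty].$$

A \emph{modulus} is an effective divisor $\ff$ whose support contains $S$. Let $\mathcal I(\ff)$ be the group of divisors prime to $\ff$, and let $E_\ff=\{a\in E^\times: a\equiv1\bmod\ff\}$. The map $\dv$ embeds $E_\ff$ with finite index in the degree zero part of $\mathcal I(\ff)$.

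Let $\rho_1,\dots,\rho_s$ be embeddings. A map $\phi:\mathcal I(\ff)\to F$ is \emph{admissible of type} $\kappa\rho_1\cdots\rho_s$ if $\phi=\chi\Psi$, where:
\begin{itemize}
\item $\Psi:\mathcal I(\ff)\to F^\times$ is a homomorphism with $\Psi(\dv a)=\kappa(a)\prod_i\rho_i(a)$ for $a\in E_\ff$;
\item $\chi$ is any function on a finite quotient of $\mathcal I(\ff)/\dv E_\ff$.
\end{itemize}
With $D$ running through the effective divisors of degree $m$ in $\mathcal I(\ff)$, we set
$$c_m(\phi)=\sum_D\phi(D),\qquad\mu_m(\phi)=\min_Dv(\phi(D)),\qquad L(\phi,T)=\sum_{m\geq0}c_m(\phi)T^m.$$
Write $v\circ\rho_i=\lambda_i\ord_{w_i}$ with $\lambda_i\geq0$. The homomorphism $v\circ\Psi-\sum\lambda_i\ord_{w_i}$ kills $\dv E_\ff$, so it is a multiple of the degree. Hence
\begin{equation}\label{trivial}
\mu_m(\phi)\geq-C_\phi(m+1).
\end{equation}

\begin{remark}\label{source}
The series of \cite{ANT}, Theorems 4.1 and 4.4, are of the form $L(\phi_z,T)$, where $z\in\mathbb Z_p^n$ and $T$ is a power of $x^{-1}$. (In Theorem 4.4 we fix the integers $\underline\delta$.) Indeed, take $\ff$ sufficiently divisible by the places above $\infty$ and by the excluded primes. By the definitions of \cite{ANT}, the general term satisfies $\phi_z(a\mathfrak I)=\tilde\kappa_z(a)\phi_z(\mathfrak I)$ for $a$ in a subgroup of $E^\times$ containing $E_\ff$, whose principal ideals have finite index in $\mathcal I(\ff)$. Here $\tilde\kappa_z$ is a character, given on $E_\ff$ by
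\begin{equation}\label{anttype}
\prod_i\rho_i(N_{E/K}a)^{n(\psi_i)}\prod_{j=1}^n\sigma_j(N_{E/K}a)^{-n(\eta_j)z_j}.
\end{equation}
In this formula $n(\psi_i)\in\mathbb N$, $n(\eta_j)\in\mathbb Z_p$, the $\rho_i$ and $\sigma_j$ are embeddings of $K$, and the $\sigma_j$ are centered at the place under consideration. If $\phi_z\neq0$, then $\tilde\kappa_z(a)$ depends only on the ideal of $a$. It extends to a homomorphism $\Psi$ because $F^\times$ is divisible, and we take $\chi=\phi_z/\Psi$. Note that $\phi_z(D)$ is continuous in $z$, with valuation independent of $z$.
\end{remark}

For a function $P$ on a coset of an $\mathbb F_p$-vector space, put $\Delta_hP(u)=P(u+h)-P(u)$. The functions $\Delta_{h_1}\cdots\Delta_{h_d}P$ are the \emph{differences of order} $d$ of $P$. We say that $P$ has \emph{degree} $\leq d$ if its differences of order $d+1$ vanish. By Leibniz's rule, a difference of order $d$ of a product is a sum of products of translated differences whose orders add up to $d$. In particular, a product of $d$ additive maps has degree $\leq d$. If $W$ has the $\mathbb F_p$-basis $x_1,\dots,x_d$, then
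\begin{equation}\label{sumdiff}
\sum_{x\in W}P(u+x)=\Delta_{x_1}^{p-1}\cdots\Delta_{x_d}^{p-1}P(u).
\end{equation}

As in \cite{GOS}, section 8.9, and \cite{ANT}, Lemma 3.2, we split $c_m(\phi)$ into ray classes. If $D\in\mathcal I(\ff)$ is effective of degree $m$, the effective divisors in its class are the $D+\dv a$ with $a\in1+W$, where $W=H^0(D-\ff)$. Thus $c_m(\phi)$ is a sum of terms
\begin{equation}\label{class}
\sum_{a\in1+W}\kappa(a)P(a),\qquad P=\phi(D)\rho_1\cdots\rho_s.
\end{equation}
On $1+W$, the function $P$ has degree $\leq s$ and valuation $\geq\mu_m(\phi)$. By Riemann--Roch,
\begin{equation}\label{RR}
(p-1)\dim_{\mathbb F_p}W\geq\delta(m-\deg\ff+1-g_E).
\end{equation}

Finally, we recall Anderson's trace formula on the affine line (\cite{AND}; see \cite{BP}, section 8.3, for general coefficients). Let $\Lambda$ be a commutative $\Fq$-algebra. Define $\Lambda$-linear operators on $\Lambda[t]$ by $\tau(t^i)=t^{qi}$, and by $\mathcal C(t^{i-1})=t^{i/q-1}$ if $q\mid i$ and $\mathcal C(t^{i-1})=0$ otherwise. Let $\Phi\in M_d(\Lambda[t])$ and $n\geq\deg\Phi$. Then $\Theta:\omega\mapsto\mathcal C(\omega\Phi)$ acts on the rows of degree $\leq n$, and
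\begin{equation}\label{trace}
\prod_{\wp}{\det}_\Lambda\big(1-T\Phi\tau\mid(\Lambda[t]/\wp)^d\big)^{-1}={\det}_\Lambda(1-T\Theta),
\end{equation}
where $\wp$ runs through the primes of $\Fq[t]$.

\section{Two Key Lemmas}

\begin{lemma}\label{key1}
Let $0<\gamma<\alpha(\kappa)$. There is a constant $C$ such that, for all $d\geq0$, the differences of order $d$ of $\kappa$ have valuation at least $\frac\gamma\delta(d-C)$ on $U_S$.
\end{lemma}

\begin{proof}
Let $\mathcal A(C)$ be the set of functions with this property. It is stable under sums and pointwise limits, and $\mathcal A(C)\mathcal A(C')\subset\mathcal A(C+C')$. So we may assume that $S=\{w\}$. We drop $w$ from the notation and write $U=1+\pi\mathbb F[[\pi]]$.

For $k\geq1$ prime to $p$, an embedding $\iota:\mathbb F\to F$ and $b\in F$ with $v(b)>0$, consider the character
$$\varepsilon_{k,\iota,b}(u)=\prod_{t^k=b}(\iota u)(t)=1+\sum_{j\geq1}e_j(u)b^j,\qquad e_j(u)\in\overline{\mathbb F}_p.$$
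It has degree $\leq k$. If $u\in U^{(n)}$, then $e_j(u)=0$ for $jk<n$. Also $e_1(1+x\pi^k+\cdots)=k\iota(x)$. We claim that
$$\deg e_j\leq j\,d(k),\qquad d(k)=1+(p-1)\lceil\log_pk\rceil.$$
By continuity, it is enough to check this on the polynomials $u$ of degree $\leq n$, for each $n$. Put $a=\theta^n(\iota u)(1/\theta)$. Then $\varepsilon_{k,\iota,b}(u)$ is the determinant of $1-b\theta^k$ on $F[\theta]/a$. So $\pm e_j$ is a sum of $j\times j$ minors of the matrix of $\theta^k$. For $i<n$, the remainder of $\theta^{k+i}$ modulo $a$ is $\theta^{k+i}-aa'$, where the coefficients of $a'$ are among the first $k$ coefficients of $1/\iota u$. With $l=\lceil\log_pk\rceil$, we have $1/u\equiv\prod_{i<l}(u^{p^i})^{p-1}\bmod\pi^k$. Hence the entries of the matrix have degree $\leq d(k)$, which proves the claim. It follows that $\varepsilon_{k,\iota,b}\in\mathcal A(0)$ whenever $v(b)\geq\gamma d(k)/\delta$.

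Fix $\gamma<\gamma'<\alpha(\kappa)$ and put $\omega(k)=\min(\epsilon k,\gamma'\log_q(1+k))$, with $\epsilon>0$ so small that $\nu\geq\omega$. Let $\mathcal G$ be the group of characters $\kappa'$ with $v(\kappa'-1)\geq\omega(n)$ on $U^{(n)}$ for all $n$. Since $\omega$ is increasing and subadditive, $\lceil n/k\rceil\omega(k)\geq\omega(n)$. So $\varepsilon_{k,\iota,b}\in\mathcal G$ if $v(b)\geq\omega(k)$.

Let $\kappa'\in\mathcal G$ satisfy $v(\kappa'-1)\geq V\geq\omega(1)$. Modulo elements of valuation $\geq V+\omega(1)$, the map $\kappa'-1$ is a homomorphism to an additive group killed by $p$. If it is not zero, let $k$ be the largest integer such that it is not zero on $U^{(k)}$. Then $p\nmid k$, since otherwise $1+x\pi^k$ is a $p$-th power. The induced additive map on $U^{(k)}/U^{(k+1)}\simeq\mathbb F$ can be written $\sum_\iota kb_\iota\,\iota(x)$, with $v(b_\iota)\geq\max(V,\omega(k))$. Dividing $\kappa'$ by $\prod_\iota\varepsilon_{k,\iota,b_\iota}$ lowers $k$. After finitely many such steps, we have replaced $V$ by $V+\omega(1)$. Starting from $\kappa$, we obtain
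$$\kappa=\prod_i\varepsilon_{k_i,\iota_i,b_i},\qquad v(b_i)\geq\omega(k_i),$$
where the product is finite or $v(b_i)\to\infty$.

As $d(k)\sim\delta\log_qk$ and $\gamma'>\gamma$, all but finitely many factors lie in $\mathcal A(0)$. Each remaining factor lies in $\mathcal A(k_i)$.
\end{proof}

\begin{lemma}\label{key2}
Let $\gamma>\alpha(\kappa)$. There are $w\in S$ and infinitely many integers $n$ with the following property. Let $W\subset\prod_{w'\in S}\mm_{w'}$ be a subgroup of order at most $q^n$, whose non-zero elements satisfy $\ord_wx\leq n$. Then there is $k>2n$ such that, for every $u\in U_S$, the inequality
$$v\Big(\sum_{x\in W}\kappa(u+h+x)\Big)\leq\gamma n$$
holds for at least half of the $h\in\mm_w^k$, in the sense of Haar measure.
\end{lemma}

\begin{proof}
Fix $\alpha(\kappa)<\gamma'<\gamma$. Choose $w$ such that $\nu=\nu_w$ satisfies $\nu(k^*)\leq\gamma'\log_qk^*$ for arbitrarily large integers $k^*$. Put $\nu_0=\min_{U_S}v(\kappa-1)>0$ and $J=\lfloor\nu(k^*)/\nu_0\rfloor+1$. Let $n$ be the largest integer with $(J+3)nq^n\leq k^*$. Then $n\sim\log_qk^*$, so $\nu(k^*)\leq\gamma n$ when $k^*$ is large.

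Put $G=\sum_{0\neq x\in W}\ord_wx\leq nq^n$ and $k_i=2n+1+iG$. We have $k_J\leq k^*$, so $\nu(k_J)<J\nu_0$. Hence some $k=k_i$ with $i<J$ satisfies
$$\nu(k+G)<\nu(k)+\nu_0.$$
Let $\Sigma(u)=\sum_{x\in W}\kappa(u+x)$, and consider the additive polynomial $e(Y)=\prod_{x\in W}(Y+x_w)$. For $h\in\mm_w^k$ we have, modulo elements of valuation $\geq\nu(k)+\nu_0$,
$$\Sigma(u+h)-\Sigma(u)\equiv\sum_{x\in W}\Big(\kappa_w\Big(1+\frac h{u_w+x_w}\Big)-1\Big)\equiv\kappa_w\Big(1+\frac{e(h)}{e(u_w)}\Big)-1.$$
Here $e(u_w)$ is a unit and $\ord_we(h)=\ord_wh+G$. So $h\mapsto e(h)/e(u_w)$ is an isomorphism of compact groups $\mm_w^k\to\mm_w^{k+G}$. Modulo elements of valuation $>\nu(k+G)$, the character $\kappa_w$ is non-trivial on $U_w^{(k+G)}$. It therefore takes each value on at most half of this group. Thus $v(\Sigma(u+h))\leq\nu(k+G)\leq\gamma n$ for at least half of the $h$.
\end{proof}

\section{The range of convergence}

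\begin{theorem}\label{range}
Let $\kappa$ be any continuous character of $U_S$.

\noindent 1) Let $0<\gamma<\alpha(\kappa)$. There is a constant $C$ such that, for every modulus $\ff$, every $s\geq0$, every admissible $\phi$ of type $\kappa\rho_1\cdots\rho_s$ and every $m\geq0$,
$$v(c_m(\phi))\geq\mu_m(\phi)+\gamma\Big(m-\deg\ff-\frac s\delta\Big)-C.$$
In particular, if $\alpha(\kappa)=+\infty$, all the series $L(\phi,T)$ are entire.

\noindent 2) If $\gamma>\alpha(\kappa)$, there is no such constant, even for $s=0$.
\end{theorem}

\begin{proof}
1) By \eqref{sumdiff} and \eqref{RR}, the sum \eqref{class} is a difference of $\kappa P$ of some order $d\geq\delta(m-\deg\ff+1-g_E)$. In Leibniz's rule, only the differences of $\kappa$ of order $\geq d-s$ contribute. We conclude by Lemma \ref{key1} and \eqref{trivial}.

2) Let $\alpha(\kappa)<\gamma'<\gamma$, and let $n$ be given by Lemma \ref{key2} for $\gamma'$. Choose a divisor $D_0$ of degree $n$ prime to $S$, and view $S$ as a reduced divisor. The Lemma applies to $W=H^0(D_0-S)$. By weak approximation, there is $u\in E\cap U_S$ with $v(\sum_{x\in W}\kappa(u+x))\leq\gamma'n$.

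Write $D_0+\dv u=D-D'$ with $D,D'$ effective and coprime. Put $\ff=S+D'$ and $m=\deg D$. Then $H^0(D-\ff)=u^{-1}W$ and $m-\deg\ff=n-\deg S$. The one-units of $F$ form a divisible group, so $\kappa$ extends from $E_\ff$ to a homomorphism $\Psi$ from $\mathcal I(\ff)$ to this group. Let $\chi$ be the indicator function of $D+\dv E_\ff+\mathbb ZD_1$, where $D_1\in\mathcal I(\ff)$ has degree one. For $\phi=\chi\Psi$ we have $\mu_m(\phi)=0$, and \eqref{class} gives
$$v(c_m(\phi))=v\Big(\Psi(D)\kappa(u)^{-1}\sum_{x\in W}\kappa(u+x)\Big)\leq\gamma'n.$$
For large $n$, this is less than $\gamma(n-\deg S)-C$.
\end{proof}

If $\kappa$ is a product of $p$-adic powers of embeddings centered in $S$, then $\nu_w(k)\gg k$. So part 1) contains Theorems 4.1 and 4.4 of \cite{ANT}.

\section{The rate of convergence}

\begin{theorem}\label{rate}
Let $N\geq1$, and let $\sigma_1,\dots,\sigma_N$ be pairwise inequivalent embeddings centered at places of $S$. Let $\phi$ be admissible of type $\sigma_1^{-z_1}\cdots\sigma_N^{-z_N}\rho_1\cdots\rho_s$, with $z_j\in\mathbb Z_p$.

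\noindent 1) There is $C>0$, depending only on $E$, $\ff$, $s$ and the $\sigma_j$, such that for all $m$,
$$v(c_m(\phi))\geq\mu_m(\phi)+C^{-1}q^{m/N}-C.$$

\noindent 2) Assume that the $z_j$ are positive integers, that no $\rho_i$ is equivalent to a $\sigma_j$, and that $L(\phi,T)\neq0$. Then there is $C'$ such that every interval of length $C'$ in $[0,+\infty)$ contains an integer $m$ with
$$v(c_m(\phi))\leq C'q^{m/N}.$$
Moreover, as $V\to+\infty$, the number of zeros of $L(\phi,T)$ with $v(T)\geq-V$, counted with multiplicity, is $N\log_qV+O(1)$.
\end{theorem}

Part 1) is the argument of \cite{ANT} with the constants kept. In \eqref{class}, replace each $-z_j$ by the integer in $[0,p^l)$ congruent to it modulo $p^l$. The error has valuation at least $\mu_m(\phi)+cp^l$, where $c>0$ depends only on the $\sigma_j$. The new summand has degree at most $s+N(p-1)l$. Its sum vanishes if this number is less than the right side of \eqref{RR}. Taking $l$ as large as possible gives 1).

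Part 2) is proved in the two subsections below. We first state its consequence for \cite{ANT}. In the setting of Remark \ref{source}, let $n_0$ be the number of equivalence classes among the embeddings $\sigma_j$ of $K$ with $n(\eta_j)\neq0$. If $n_0=0$, the series are polynomials by \eqref{sumdiff}--\eqref{RR}.

\begin{corollary}\label{order}
Assume that $n_0\geq1$, and put $N=n_0[E:K]_{sep}$. There is a dense set of $z\in\mathbb Z_p^n$ for which $L(\phi_z,T)$ is either zero or satisfies the conclusions of Theorem \ref{rate}, 2). On every open set $\Omega\subset\mathbb Z_p^n$ where the family is not identically zero,
$$0<\liminf_{m\to\infty}\ q^{-m/N}\inf_{z\in\Omega}v(c_m(\phi_z))<+\infty.$$
\end{corollary}

\begin{proof}
In each of the $n_0$ classes, choose an embedding $\sigma$ such that all the $\sigma_j$ and $\rho_i$ of that class are $p^k$-th powers of $\sigma$ with $k\geq0$. The exponent of $\sigma\circ N_{E/K}$ in \eqref{anttype} is a non-constant affine function of $z$. Different classes involve different variables. So these exponents are all negative integers for a dense set of $z$.

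Next, $\sigma\circ N_{E/K}$ is the product of the $[E:K]_{sep}$ extensions of $\sigma$ to $E$, raised to the inseparable degree. By restricting to $K$, we see that the $N$ embeddings so obtained are pairwise inequivalent. They are also inequivalent to the extensions of the remaining $\rho_i$. We now apply Theorem \ref{rate}, noting that the condition $L(\phi_z,T)\neq0$ is open in $z$.
\end{proof}

\subsection{A determinant formula}

We assume the hypotheses of Theorem \ref{rate}, 2), and write $c_m=c_m(\phi)$. Unmarked tensor products are over $\Fq$. Every embedding is a $p^k$-th power, with $k\geq0$, of an $\Fq$-linear one. So we may assume that the $\rho_i$ and $\sigma_j$ are $\Fq$-linear.

Let $X$ be the curve of $E$, and let $Y=\operatorname{Spec}R$ be the complement of the support of $\ff$. The $\Fq$-linear embeddings are the points of $X(F)\setminus X(\overline{\mathbb F}_q)$. The ring of functions on $X_F$ regular at all these points is $E\otimes F$. Let $\tau$ be the $F$-linear extension of the $q$-th power map of $E$, and put $Q^{(l)}=Q^{q^l}$ for $l\in\mathbb Z$. Then $(\tau u)(Q)=u(Q^{(1)})$, and $\tau^*Q=qQ^{(-1)}$ on divisors.

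Fix $r$ with $q^r>z_j$ for all $j$, and set
$$P_j=\sigma_j^{(r)},\qquad n_j=q^r-z_j,\qquad Z=\sum_i\rho_i+\sum_jn_jP_j^{(-r)}-\sum_jP_j.$$
Then $0<n_j<q^r$, and $\Psi(\dv a)=a(Z)$ for $a\in E_\ff$.

\begin{lemma}\label{shtuka}
There are $\theta\in R$, a divisor $B$ on $Y_F$ and a function $f\in F(X)^\times$ with the following properties, where $y_j=\theta(P_j)$.

i) The function $\theta$ has a pole at each place dividing $\ff$, and $d\theta\neq0$. The elements $y_j^{q^l}$ ($1\leq j\leq N$, $l\in\mathbb Z$) are pairwise distinct.

ii) The divisor of $f$ on $Y_F$ is $Z+\tau^*B-B$. On the support of $B$, the function $\theta$ takes no value in $\overline{\mathbb F}_q$ and none of the values $y_j^{q^l}$.

iii) For a prime $\mathfrak p$ of $R$, let $\Psi_f(\mathfrak p)$ be the product of the values of $f$ at the points above $\mathfrak p$. Then $\Psi/\Psi_f$ has finite order and is trivial on $\dv E_\ff$.
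\end{lemma}

\begin{proof}
Take $\theta_0\in R$ with poles at all the places dividing $\ff$. For $j<k$, at most one $l$ satisfies $v(\theta_0(P_j))=q^lv(\theta_0(P_k))$. Consider the kernels in $R$ of the corresponding maps $P_j-P_k^{(l)}$, together with the kernel of $d$. These are at most $N^2$ subrings, none of which generates $E$. They have infinite index, because a subring of finite index contains a non-zero ideal. Choose a finite subgroup $R_1\subset R$ in which they all cut out subgroups of index $>N^2$. For large $e$, some $\theta\in\theta_0^e+R_1$ avoids them all, and it satisfies i).

The group $\operatorname{Pic}(Y_F)$ is a quotient of the group of $F$-points of the Jacobian. On the Jacobian, $\tau^*-1$ is dual to the Lang isogeny, so it is surjective. This gives $B$ and $f$, as in Drinfeld's construction of rank one shtukas. We may move $B$ in its class. Its fractional ideal has two generators $u,u'$. At a given point, $u+cu'$ is a local generator for all $c\in F$ but at most one. As $F$ is uncountable, we can make $B$ avoid any countable set. This gives ii).

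Let $a\in E_\ff$. Then $a=1$ outside $Y$ and $a(\tau^*B)=a(B)$. Weil reciprocity gives $\Psi_f(\dv a)=a(Z)$. Finally, $\mathcal I(\ff)/\dv E_\ff$ is the product of $\mathbb Z$ and a finite group, so we obtain iii) after multiplying $f$ by a constant.
\end{proof}

Note that $v(y_j)<0$. For $u\in F(X)^\times$ we have
\begin{equation}\label{growth}
v(u(P_j^{(l)}))=O(q^l)\quad(l\to+\infty),\qquad v(u(P_j^{(l)}))=O(1)\quad(l\to-\infty).
\end{equation}
This is clear for $u=\theta-c$, hence on $F(\theta)$. It follows in general because $u$ and $1/u$ are algebraic over $F(\theta)$.

Put
$$h=\prod_j\Big(1-\frac{y_j}\theta\Big)\prod_Q\Big(1-\frac{\theta(Q)}\theta\Big)^{e_0},\qquad g=fh,$$
where $Q$ runs through the supports of $B$ and $\tau^*B$, and $e_0$ is large. Then $g,h\in E\otimes F$. Among the points $P_j^{(l)}$, the function $h$ vanishes only for $l=0$. The function $g$ vanishes only for $l=-r$, where it has order $n_j$. Also $v(h(P_j^{(l)}))=0$ for large $l$.

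By class field theory and iii), there is a finite abelian extension $E'/E$, unramified over $Y$, with the following property. Let $G$ be its Galois group and $\Lambda=F[G]$. Then, for some linear form $\ell:\Lambda\to F$,
$$L(\phi,T)=\ell(\mathcal L(T)),\qquad\mathcal L(T)=\prod_{\mathfrak p}\big(1-\Psi_f(\mathfrak p)\mathrm{Fr}_{\mathfrak p}T^{\deg\mathfrak p}\big)^{-1}.$$
We extend each $P_j$ to an embedding of $E'$.

\begin{proposition}\label{formula}
There are a finite dimensional $F$-vector space $\VV$, an element $\tilde\xi\in E'\otimes\VV$ and $N$-linear forms $\mathcal D_0,\dots,\mathcal D_{d_0}$ on $\VV$ such that
\begin{equation}\label{expansion}
c_m=\sum_{\substack{i_0+\dots+i_N=m\\ i_0\leq d_0}}\mathcal D_{i_0}\big(x_1(i_1),\dots,x_N(i_N)\big),\quad
x_j(i)=\tilde\xi(P_j^{(i)})\frac{\prod_{l=0}^{i-1}g(P_j^{(l)})}{\prod_{l=1}^{i}h(P_j^{(l)})},
\end{equation}
where all indices are non-negative. Moreover, the coordinates of $x_j(i)$ in a fixed basis have valuation at least $q^i-O(1)$.
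\end{proposition}

\begin{proof}
\emph{Step 1: a matrix.} Let $R'$ be the integral closure of $R$ in $E'$. Let $M_0\subset R'[G]$ consist of the elements on which the action of $G$ on coefficients agrees with multiplication by $G$. By Galois descent, $M_0$ is an invertible $R[G]$-module and $R'\otimes_RM_0=R'[G]$. So $M=M_0\otimes_RH^0(Y_F,\mathcal O(B))$ is projective over $\Lambda[\theta]$, of rank $d=[E:\Fq(\theta)]$. It is free because $\Lambda$ is artinian. Let the row $\bb$ be a basis. The rows $\bb(P_j^{(l)})\in\Lambda^d$ are unimodular.

By ii), $f\tau(M)\subset M(\sum P_j)$. Write $f\tau(\bb)=\bb\,\Phi(\theta)$. The map $u\mapsto((\theta-y_j)u)(P_j)$ identifies $M(P_j)/M$ with $\Lambda$. Hence there is a column $\mathbf c_j\in\Lambda^d$ such that
$$\frac{\bb\mathbf c_j}{\theta-y_j}\in M(P_j),\qquad\bb(P_j)\mathbf c_j=((\theta-y_j)f)(P_j).$$
Comparing polar parts, we find that
\begin{equation}\label{polar}
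\Phi(t)-\sum_j\frac{\mathbf c_j\,\bb(P_j^{(1)})}{t-y_j}\in M_d(\Lambda[t]).
\end{equation}
For a prime $\mathfrak p$ of $R$, the module $M/\mathfrak pM$ is a sum of $\deg\mathfrak p$ copies of $\Lambda$, permuted cyclically by $f\tau$. The operator $(f\tau)^{\deg\mathfrak p}$ acts on it by $\Psi_f(\mathfrak p)\mathrm{Fr}_{\mathfrak p}$. Also $f\tau$ is zero on $\mathfrak p^iM/\mathfrak p^{i+1}M$ for $i\geq1$. So the left side of \eqref{trace}, formed with $\Phi$, equals $\mathcal L(T)$.

\emph{Step 2: a shift.} Extend $\mathcal C$ to $\Lambda\otimes_FF(t)$ by the rule $\mathcal C(u(t^q)\omega)=u(t)\mathcal C(\omega)$. Then
$$\mathcal C\Big(\frac1{t-y}\Big)=\frac1{t-y^q},\qquad\deg\mathcal C\omega+1\leq\frac{\deg\omega+1}q.$$
Put $\Theta\omega=\mathcal C(\omega\Phi)$, and fix $n\geq N+\max(0,\deg\Phi)$. For $i\geq1$ and $y=y_j^{q^i}$, set
$$\omega_{j,i}=\bb(P_j^{(i)})\frac{(t/y)^n}{t-y}.$$
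Let $\VV_0$ be the module of polynomial rows of degree $\leq n$, and let $\VV=\VV_0\oplus\bigoplus_j\Lambda\omega_{j,1}$. By \eqref{polar}, $\Theta\VV_0\subset\VV$. For a new variable $y$, put
\begin{align*}
\Xi(y)&=\mathcal C\Big(\frac{(t/y)^{qn}\Phi(y)-(t/y)^n\Phi(t)}{t-y}\Big)\\
&=\Phi(y)\frac{(t/y^q)^n}{t-y^q}-\frac{\mathcal C\big(t^n\Phi(t)(t-y)^{q-1}\big)}{y^n(t-y^q)}.
\end{align*}
The first expression and \eqref{polar} show that the rows of $\prod_j(y-y_j)\Xi(y)$ lie in $\VV[y,y^{-1}]$. The second shows that $\deg_y\Xi\leq-n$, and that the residue of $\Xi$ at $y_j$ is $\mathbf c_j\omega_{j,1}$. Put $\xi=\bb\,\Xi(\theta)$ and $\tilde\xi=h\xi\in E'\otimes\VV$. We obtain
\begin{equation}\label{shift}
\Theta\omega_{j,i}=f(P_j^{(i)})\omega_{j,i+1}-\xi(P_j^{(i)}),\qquad\tilde\xi(P_j)=g(P_j)\omega_{j,1}.
\end{equation}
For $i\geq1$ we have
$$x_j(i)=g(P_j)f(P_j^{(1)})\cdots f(P_j^{(i-1)})\,\bb(P_j^{(i)})\,\Xi(y_j^{q^i}).$$
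By \eqref{growth}, and since $h\bb\in E'\otimes\Lambda^d$, the product of the factors before $\Xi$ has valuation $\geq-C_0q^i$, with $C_0$ independent of $n$. The last factor has valuation $\geq n|v(y_j)|q^i-O(1)$. Taking $n$ large gives the stated estimate.

\emph{Step 3: the determinant.} Put $\Pi_i=\prod_j(1-t/y_j^{q^i})$. For $I\geq1$, define $f_I,\Theta_I,\xi_I,\mathcal L_I$ by replacing $f$ with $\Pi_I(\theta)f$ and $\Phi$ with $\Pi_I\Phi$. The first identity of \eqref{shift} remains true, and $f_I(P_j^{(I)})=0$. With $\Pi=\Pi_1\cdots\Pi_I$, the matrix $\Pi_I\Phi\,\Pi(t^q)/\Pi(t)$ is polynomial and has the same Euler factors as $\Pi_I\Phi$. Apply \eqref{trace} to it and conjugate by $\Pi$. Since $\Theta_I$ lowers degrees larger than $n$, we get
$$\mathcal L_I(T)={\det}_\Lambda\big(1-T\Theta_I\mid\{\omega\in\Pi^{-1}\Lambda[t]^d:\deg\omega\leq n\}\big).$$
The submodule spanned by $\VV_0$ and the $\omega_{j,i}$ with $i\leq I$ is a stable direct summand. On the quotient, $\Theta_I$ moves poles from $y_j^{q^i}$ to $y_j^{q^{i+1}}$ and kills those with $i=I$. So the quotient contributes $1$ to the determinant.

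In the submodule, we make a unipotent change of basis at the source, replacing $\omega_{j,1}$ by
$$\sum_{i=1}^IT^{i-1}f_I(P_j^{(1)})\cdots f_I(P_j^{(i-1)})\,\omega_{j,i}.$$
The image of this vector under $1-T\Theta_I$ is
$$\omega_{j,1}+\sum_{i=1}^IT^if_I(P_j^{(1)})\cdots f_I(P_j^{(i-1)})\,\xi_I(P_j^{(i)})\in\VV[T].$$
Modulo $\VV[T]$, the block of the $\omega_{j,i}$ with $i\geq2$ is unipotent. Thus $\mathcal L_I$ is a determinant on $\VV[T]$.

Let $I\to\infty$. Then $\Pi_I\to1$, and we can pass to the limit in each coefficient of $T$. By \eqref{shift}, $\mathcal L(T)$ is the determinant over $\Lambda[[T]]$ of the endomorphism of $\VV[[T]]$ which is $1-T\Theta$ on $\VV_0$ and sends $\omega_{j,1}$ to $g(P_j)^{-1}\sum_{i\geq0}T^ix_j(i)$. Applying $\ell$ and expanding along these $N$ vectors gives \eqref{expansion}.
\end{proof}

\subsection{The leading term}

For $0\leq i\leq m$, set
$$X_{m,i}=\tau^i(\tilde\xi)\prod_{l=0}^{i-1}\tau^l(g)\prod_{l=i+1}^m\tau^l(h)\in E'\otimes\VV,$$
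$$H_m=\sum_{i_0+\dots+i_N=m}(1\otimes\mathcal D_{i_0})\big((P_1\otimes1)X_{m,i_1},\dots,(P_N\otimes1)X_{m,i_N}\big)\in F\otimes F,$$
where $\mathcal D_i=0$ for $i>d_0$. Write $H_m=\sum_ka_k\otimes b_k$, with the $b_k$ linearly independent over $\Fq$. The quantities
$$v_1(H_m)=\min_kv(a_k),\qquad H_m[e]=\sum_ka_k^{q^e}b_k$$
do not depend on this choice.

\begin{lemma}\label{forward}
For $m\geq d_0$ and $e\geq0$, we have $c_{m+Ne}=\Gamma_{m,e}H_m[e]+\mathcal R_{m,e}$, with $|v(\Gamma_{m,e})|\leq C_1q^e$. If $N=1$, then $\mathcal R_{m,e}=0$. If $N\geq2$, then
$$v(\mathcal R_{m,e})\geq q^{e+(m-d_0)/(N-1)}-C_1.$$
The constant $C_1$ is independent of $m$ and $e$.
\end{lemma}

\begin{proof}
For $0\leq i\leq m$,
$$x_j(e+i)=X_{m,i}(P_j^{(e)})\frac{\prod_{l=0}^{e-1}g(P_j^{(l)})}{\prod_{l=1}^{e+m}h(P_j^{(l)})}.$$
Let $\Gamma_{m,e}$ be the product over $j$ of these fractions. Its valuation is bounded as stated, by \eqref{growth} and because $v(h(P_j^{(l)}))=0$ for large $l$. The terms of \eqref{expansion} for $c_{m+Ne}$ with $i_1,\dots,i_N\geq e$ add up to $\Gamma_{m,e}H_m[e]$. If $N=1$, there are no other terms. If $N\geq2$, every other term has an index $i_j\geq e+(m-d_0)/(N-1)$ with $j\geq1$. We conclude by Proposition \ref{formula}.
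\end{proof}

Fix $m_0$ with $c_{m_0}\neq0$. To bound $H_m$ from below, we shift by a negative power of Frobenius, so that the zeros of $h$ leave only the terms which make up $c_{m_0}$. The zeros of $g$ would kill these terms too. We therefore deform the second tensor factor and use the inequality $n_j<q^r$.

\begin{lemma}\label{backward}
For $m=m_0+Ne$ with $e\geq r$, we have $H_m\neq0$ and $v_1(H_m)\leq C_2\,m\,q^{m/N}$, with $C_2$ independent of $e$.
\end{lemma}

\begin{proof}
Put $y_j'=y_j^{q^{-r}}$. Write $u_jg=(\theta-y_j')^{n_j}u_j'$, where $u_j,u_j'\in E\otimes F$ do not vanish at $P_j^{(-r)}$. Fix a basis of $\VV$. Let $\mathcal S\subset F$ be a finite set containing the $y_j'$, the $\theta(Q)$ occurring in $h$, the coefficients of the $\mathcal D_i$, and the second tensor factors of $g,h,u_j,u_j'$ and of the coordinates of $\tilde\xi$.

The field $F_0=\Fq(\mathcal S)$ has a separating transcendence basis $(s_k)$. By Hensel's lemma, $s_k\mapsto s_k+\epsilon_k$ extends to a homomorphism $\lambda:F_0\to F[[\underline\epsilon]]$ lifting the inclusion. Every $y\in F_0$ transcendental over $\Fq$ is a $p^k$-th power of an element with non-zero differential, so $\lambda(y)\neq y$. Let $o_j\geq1$ be the order of $\lambda(y_j')-y_j'$, that is, its lowest total degree in $\underline\epsilon$.

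Write $u^\lambda(Q)=(Q\otimes\lambda)(u)$; this series has constant term $u(Q)$. Then $g^\lambda(P_j^{(-r)})$ has order exactly $n_jo_j$. On the other hand, $h^\lambda(P_j)$ is divisible by $y_j-\lambda(y_j)$. So it has order at least $q^ro_j>n_jo_j$. Now consider
$$\mathcal H=\sum_ka_k^{q^{-e}}\lambda(b_k)=\sum_{i_0+\dots+i_N=m}\mathcal D_{i_0}^\lambda\big(X^\lambda_{m,i_1}(P_1^{(-e)}),\dots,X^\lambda_{m,i_N}(P_N^{(-e)})\big).$$
If $i<e$, then $X_{m,i}^\lambda(P_j^{(-e)})$ is divisible by $h^\lambda(P_j)$. If $i\geq e$, it is the product of $g^\lambda(P_j^{(-r)})$ and a series with constant term $\Gamma_j'x_j(i-e)$, where
$$\Gamma_j'=\prod_{-e\leq l<0,\ l\neq-r}g(P_j^{(l)})\ \prod_{l=1}^{m-e}h(P_j^{(l)})\neq0.$$
Put $o=\sum n_jo_j$. By \eqref{expansion}, the part of degree $o$ of $\mathcal H$ is $c_{m_0}\prod_j\Gamma_j'$ times the initial form of $\prod_jg^\lambda(P_j^{(-r)})$. This form is non-zero and independent of $e$. By \eqref{growth}, some coefficient of degree $o$ of $\mathcal H$ therefore has valuation at most $Cm$.

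Finally, the $b_k$ can be chosen among the monomials of degree at most $N(m+1)+1$ in the elements of $\mathcal S$. The coefficients of degree $\leq o$ of $\lambda(b_k)$ then have valuation at least $-Cm$, after enlarging $C$. Hence $q^{-e}v_1(H_m)-Cm\leq Cm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}, 2)]
By Lemma \ref{backward}, we can fix $m\geq d_0$ such that $H_m\neq0$ and, if $N\geq2$,
$$v_1(H_m)+C_1+2\leq q^{(m-d_0)/(N-1)}.$$
Write $H_m=\sum a_k\otimes b_k$ with both families linearly independent over $\Fq$. After a change of basis, we may assume that $a_1,\dots,a_{k_0}$ have valuation $v_1(H_m)$, that the residues of the $a_k/a_1$ for $k\leq k_0$ are linearly independent over $\Fq$, and that the other $a_k$ have larger valuation.

The Moore matrix $\big((a_k/a_1)^{q^{e+i}}\big)_{1\leq k\leq k_0,\,0\leq i<k_0}$ is invertible over the valuation ring of $F$. Hence, among any $k_0$ consecutive large integers $e$, there is one with
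$$v(H_m[e])=q^ev_1(H_m)+\min_{k\leq k_0}v(b_k).$$
For such $e$, the first term in Lemma \ref{forward} dominates, and
$$v(c_{m+Ne})\leq(v_1(H_m)+C_1+1)q^e.$$
This proves the first assertion.

The number of zeros with $v(T)\geq-V$ is the largest index $k$ which minimizes $v(c_k)-kV$. Choose $k_1=N\log_qV+O(1)$ with $v(c_{k_1})=O(V)$. By part 1) and \eqref{trivial}, for some $C>0$,
$$C^{-1}q^{k/N}-C\leq v(c_k)\leq V\big(k-k_1+O(1)\big).$$
Since $V\asymp q^{k_1/N}$, this forces $k-k_1=O(1)$.
\end{proof}

\section{Examples}\label{examples}

In this section $A=\Fq[\theta]$, $S=\{\infty\}$ and $\pi=1/\theta$. For a monic Laurent series $a$, we put $\langle a\rangle=\pi^{\deg a}a$.

\subsection{Hurwitz zeta functions}

For $x\in\mm_\infty$, set
$$\zeta(\kappa,x,T)=\sum_{m\geq0}T^m\sum_{a\in A_{+,m}}\kappa(\langle a+x\rangle).$$

\begin{proposition}
Let $\kappa$ be any continuous character. For every $x$, the series $\zeta(\kappa,x,T)$ converges when $v(T)>-\alpha(\kappa)$. For almost every $x$, it diverges when $v(T)<-\alpha(\kappa)$. In particular, it is entire for all $x$ if and only if $\alpha(\kappa)=+\infty$.
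\end{proposition}

\begin{proof}
The coefficient $c_m(x)$ is the sum of $\kappa$ over $1+\pi^mx+W$, with $W=\Fq\pi+\dots+\Fq\pi^m$. Convergence follows from \eqref{sumdiff} and Lemma \ref{key1}. Let $\gamma>\alpha(\kappa)$. By Lemma \ref{key2}, for infinitely many $m$ the inequality $v(c_m(x))\leq\gamma m$ holds on at least half of each coset of $\mm_\infty^m$. So the set where it fails for all $m\geq m_0$ has no point of density, and it has measure zero.
\end{proof}

\subsection{A zeta function which is not entire}

The exponents $q^m-1$ in this example are borrowed from Wan \cite{WAN}. Let $\alpha>0$. Choose positive integers $m_i$ and $k_i=q^{m_i}-1$ with $m_{i+1}>k_1+\dots+k_i$. In the notation of Lemma \ref{key1}, put $\kappa=\prod_i\varepsilon_{k_i,\mathrm{id},b_i}$, where $v(b_i)=\alpha m_i$. Then
$$\nu(k)\geq\min_i\alpha m_i\lceil k/k_i\rceil\geq\alpha\log_qk.$$
Let $m=m_i$. The product of the first $i-1$ factors has degree $<m$, so its sum over $A_{+,m}$ is zero. Hence, modulo elements of valuation $>\alpha m$, the sum $\sum_{a\in A_{+,m}}\kappa(\langle a\rangle)$ is $-b_i$ times the sum of the $k_i$-th powers of the roots of
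$$\prod_{a\in A_{+,m}}a=\prod_{j<m}(\theta^{q^m}-\theta^{q^j}).$$
Only the factor $j=0$ contributes to this power sum, and it gives $-1$. So the coefficient has valuation $\alpha m$. Thus $\alpha(\kappa)=\alpha$, and the untwisted series $\zeta(\kappa,0,T)$ converges exactly for $v(T)>-\alpha$.

\subsection{The converse needs uniformity}

One might hope that entireness of all the twisted zeta functions of $\kappa$, with no uniformity, forces $\alpha(\kappa)=+\infty$. This is false.

\begin{proposition}
There is a continuous character $\kappa$ with $\alpha(\kappa)=0$ such that $L(\phi,T)$ is entire for every modulus of $\Fq(\theta)$ and every admissible $\phi$ of type $\kappa\rho_1\cdots\rho_s$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix integers $s,R\geq1$. Let $l$ be large and put $M=Rl$. We construct a non-zero $u\in\Fq[t]$, involving only exponents $<q^l$ and prime to $p$, such that for all $m$,
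\begin{equation}\label{block}
\ord_b\sum_{a\in A_{+,m}}a(t_1)\cdots a(t_s)\prod_{a(x)=0}\big(1+bx^{q^M}u(x)\big)\geq\frac{R(m-s-1)}{5M}.
\end{equation}
Here $b,t_1,\dots,t_s$ are indeterminates, and roots are counted with multiplicity.

Put $G=\prod_i(t_i-t)$ and $\Phi=G\cdot(1+bt^{q^M}u)$. By \eqref{trace}, the sum is $\pm\operatorname{Tr}\bigwedge^m\Theta$, where $\Theta=\Theta_0+b\Theta_1$ acts on the polynomials of degree $\leq2q^M$. Expand $\Theta^{5M}$ according to the set $J\subset[0,5M)$ of times at which $\Theta_1$ is applied. Suppose that $|J|<R$. After $i$ steps, $\omega$ has become
$$\mathcal C^i\Big(\omega\prod_{j<i}G(t^{q^j})\prod_{j\in J,\,j<i}t^{q^{j+M}}u(t^{q^j})\Big).$$
Call $i\geq M$ a \emph{cut} if $J$ does not meet $[i-l,i)$. At a cut, move the monomials $t^{q^{j+M}}$ with $j+M\geq i$ outside $\mathcal C^i$. The result is then a monomial of degree $<q^M$, depending only on $J$ and $i$, times a polynomial of degree $\leq s+2R+2$.

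There are cuts $i_1\in(M,2M]$ and $i_2\in(4M,5M]$. The same computation applies to the steps from $i_1$ to $i_2$. These steps are therefore described by a matrix of size $s+2R+3$. Its entries have degree $\leq5M$ in each $t_i$. Their coefficients are forms of degree $|J\cap[i_1,i_2)|<R$ in the coefficients of $u$.

We require these forms to vanish whenever $J$ meets $[2M,4M)$. Their degrees are then positive, and their number is bounded by a polynomial in $l$. There are at least $q^l/2$ unknowns, so the Chevalley--Warning theorem gives a solution $u\neq0$. For this $u$,
$$\Theta^{5M}\equiv\Theta^M\Theta_0^{2M}\Theta^{2M}\pmod{b^R}.$$
The image of $\Theta_0^{2M}$ consists of polynomials of degree $\leq s$. So, for $m>s$, the matrix of $\bigwedge^m\Theta^{5M}$ is divisible by $b^{R(m-s-1)}$. This bounds the $b$-adic valuations of the eigenvalues of $\bigwedge^m\Theta$, and gives \eqref{block}.

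\emph{Step 2.} Specialize $b$ to an element of $F$ with $v(b)>0$. Write $1+bt^{q^M}u=\prod_\beta(1-\beta t)$, and let $k$ be its degree. The product over $x$ in \eqref{block} is the value at $\langle a\rangle$ of a continuous character $\kappa'$, namely the product of the evaluations at $\pi=\beta$. It has degree $\leq k$. Since $p\nmid k$, taking $a=\theta^k-1$ gives $v(\kappa'(1-\pi^k)-1)=v(b)$.

We choose such characters $\kappa_1,\kappa_2,\dots$ successively. Put $\kappa_{<n}=\kappa_1\cdots\kappa_{n-1}$. For $\kappa_n$ we take
$$s_n=q(n+\deg\kappa_{<n}),\qquad R=n^2,\qquad v(b_n)=M_n/n.$$
We take $l$ so large that
$$\max\big(v(b_{n-1}),\,n(s_n+1)\big)<v(b_n)<v\big(\kappa_{<n}(1-\pi^{k_n})-1\big),$$
with $b_0=1$. This is possible because the right side is $\gg k_n\geq q^{M_n}$. Then $\kappa=\prod\kappa_n$ satisfies $\nu(k_n)\leq(\log_qk_n)/n$. Hence $\alpha(\kappa)=0$.

Let $P$ be a function on $A_{+,m}$ of degree $\leq n$ with $v(P)\geq0$. Then $P\kappa_{<n}$ is a polynomial of degree $\leq s_n$ in the coefficients of $a$, with integral coefficients. So it is an integral linear combination of the coefficients of $a(t_1)\cdots a(t_{s_n})$. We claim that
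$$v\Big(\sum_{A_{+,m}}P\kappa_{<n}(\kappa_n-1)\Big)\geq\frac{nm}{10}.$$
For $m\leq2(s_n+1)$, this follows from $v(\kappa_n-1)\geq v(b_n)$. For larger $m$, the sum of $P\kappa_{<n}$ vanishes, and the claim follows from \eqref{block}.

Add these estimates over $n\geq n_0$. For $\deg P\leq n_0$ and $m>s_{n_0}$, we get $v(\sum P\kappa)\geq n_0m/10$. Finally, extend an admissible $\phi$ by zero to all of $A_{+,m}$. It then has the form $P\kappa$, with $\deg P\leq s+\delta\deg\ff$ and $v(P)\geq\mu_m(\phi)$. As $n_0$ is arbitrary, \eqref{trivial} shows that $L(\phi,T)$ is entire.
\end{proof}

\end{document}
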